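# Grothendieck existence for complexes on proper stacks, via divisible sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lim's theorem that an adic system of relatively perfect complexes on a proper flat algebraic stack can be algebraized. The algebraization is the homotopy limit of the system in the quasi-coherent derived category. Its coherence follows from an elementary lemma on divisible sheaves. The proof uses neither the formal completion of the stack nor any comparison of algebraic and formal Ext groups.

## 1. Introduction

Throughout, $A$ is a Noetherian ring, complete with respect to an ideal $I=(t_1,\dots,t_r)$, and $X$ is a proper algebraic stack over $A$. Put $A_n=A/I^{n+1}$, and let $j_n\colon X_n=X\times_AA_n\to X$ be the inclusion.

An *adic system* consists of objects $P_n\in D^-_{\rm coh}(X_n)$ and isomorphisms from the derived pullback of $P_{n+1}$ to $P_n$. An *algebraization* is an object $P\in D^-_{\rm coh}(X)$ with compatible isomorphisms $Lj_n^*P\cong P_n$. If $X$ is flat over $A$, an object of $D^-_{\rm coh}(X)$ is *relatively perfect* if it has finite Tor dimension over $A$ on every affine scheme smooth over $X$.

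**Theorem 1** ([Lim, Theorem 1.5]). *Suppose that $X$ is proper and flat over $A$. Every adic system with $P_0$ relatively perfect over $A_0$ has an algebraization that is relatively perfect over $A$.*

### Previous proofs

Lieblich proved this for algebraic spaces over complete local rings, using the deformation theory of complexes [Lie, Proposition 3.6.1]. For stacks I know of two routes.

The first is Lim's. It proves an equivalence $D^-_{\rm coh}(X)\simeq D^-_{\rm coh}(\widehat X)$, where $\widehat X$ is the formal completion, and then shows that an adic system defines an object on $\widehat X$. The shortest proof of this equivalence that I know is due to Alper, Hall and Lim [AHL, Proposition 3.5]. Besides the existence theorem for coherent sheaves, it uses:

- the theory of coherent modules on $\widehat X$;
- the theorem on formal functions in all degrees, and the resulting comparison of Ext groups;
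- a dévissage for bounded complexes, followed by a passage to the limit.

The second route is that of Halpern-Leistner and Preygel [HP]. They obtain an $\infty$-categorical existence theorem for pseudo-coherent complexes from the projective case, using descent in derived algebraic geometry.

For algebraic spaces, [St, Tag 0DIA] and Hall [Ha] construct the algebraization with a right adjoint and then prove that it is pseudo-coherent. I borrow this plan. Their finiteness argument needs $R\Gamma$ to preserve pseudo-coherence, which fails already for $B(\mathbf Z/p)$ in characteristic $p$, as Lim points out.

### What is new

The new step is a direct proof that *a $t$-complete quasi-coherent complex which is coherent modulo $t$ is coherent* (Lemma 4 and Proposition 5). After dividing by a coherent subsheaf, the lowest cohomology sheaf becomes $t$-divisible, and completeness forces it to vanish. This replaces all three items above. The passage from a divisible module to its Tate module, used in Lemma 4, is classical, as is the formalism of derived completeness [St, Tag 091N].

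Sections 2–4 contain the whole proof of Theorem 1. The remaining sections are complements. Section 5 recovers the other four theorems stated in the introduction of [Lim]. Section 6 shows that Chow's lemma can replace our one use of the existence theorem for coherent sheaves.

## 2. Conventions and inputs

Let $D(X)$ be the derived category of lisse-étale $\mathcal O_X$-modules, and $D_{\rm qc}(X)$ the subcategory of complexes with quasi-coherent cohomology. A complex is *coherent* if all its cohomology sheaves are coherent. Homotopy limits of complexes of sheaves are taken in $D(X)$.

A *chart* is a smooth map $U=\operatorname{Spec}B\to X$. We write $B_n=B/I^{n+1}B$ and $K(U)=R\Gamma(U,K)\in D(B)$. The sheaf $\mathcal H^i(K)$ is the sheafification of $U\mapsto H^i(K(U))$, and no sheafification on charts is needed if $K\in D_{\rm qc}(X)$. Quasi-coherence can be checked using only smooth maps between charts [Ol2, §3]. The adjoint functors $Lj_n^*$ and $Rj_{n*}$ on $D_{\rm qc}$ are given on charts by derived extension and restriction of scalars [HR, §§1–2].

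We use the following standard results.

**(a)** A quasi-coherent sheaf on $X$ is the filtered union of its coherent subsheaves [LM, Proposition 15.4].

**(b)** The inclusion $D_{\rm qc}(X)\subset D(X)$ has a right adjoint $\rho$ [HR, §1.2].

**(c)** The cohomology groups of a coherent sheaf on $X$ are finite $A$-modules [Ol1, Theorem 1.2]. By the local-to-global spectral sequence, so is $\operatorname{Ext}^i(G,F)$ for coherent sheaves $F,G$.

**(d)** For $t\in I$, every compatible system of coherent sheaves on the stacks $X\times_AA/t^n$ comes from a coherent sheaf on $X$ [Ol1, Theorem 1.4]. Here $A$, like every finite $A$-module, is $t$-adically complete.

**(e)** Let $B$ be a Noetherian $A$-algebra with $I$-adic completion $\widehat B$, and let $M_n\in D(B_n)$ be an adic system of pseudo-coherent complexes. Then $\operatorname{holim}M_n$ is represented by a bounded above complex $L$ of finite free $\widehat B$-modules, and the projections induce $L\otimes_{\widehat B}B_n\cong M_n$ [St, Tag 0CQF]. This is commutative algebra: one lifts a free complex through the maps $B_{n+1}\to B_n$.

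Both $\rho$ and homotopy limits preserve $D^{\ge a}$. Indeed, in either $D(X)$ or $D_{\rm qc}(X)$, an object lies in $D^{\ge a}$ exactly when it receives no nonzero map from $D^{<a}$.

Write $K/t$ for the cone of $t\colon K\to K$. There are exact sequences

$$0\to \mathcal H^i(K)/t\mathcal H^i(K)\to \mathcal H^i(K/t)\to\ker\bigl(t\mid\mathcal H^{i+1}(K)\bigr)\to0.\tag{1}$$

Write $K/\mathbf t=K/t_1/\cdots/t_r$ for the Koszul complex of $K$. Its cohomology is killed by $I$.

**Lemma 2.**

(i) *Let $E$ be a coherent complex on $X$. If $\mathcal H^i(E/t)=0$ for some $t\in I$, or if $\mathcal H^i(E/\mathbf t)=0$, then $\mathcal H^i(E)=0$.*

(ii) *Let $B$ be an $A$-algebra, $C\in D(B)$ and $n\ge0$. Then $C/\mathbf t=0$ if and only if $C\otimes^L_BB_n=0$.*

*Proof.* (i) Every nonempty closed subset of $|X|$ meets $X_0$, because its image in $\operatorname{Spec}A$ is closed and $I$ lies in the Jacobson radical. By Nakayama's lemma, a coherent sheaf $F$ with $tF=F$ is therefore zero. Now apply (1), once or $r$ times.

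(ii) If $C\otimes^L_BB_n=0$, then $C\otimes_B^L-$ kills every $B_n$-module. It kills the cohomology modules of the bounded complex $B/\mathbf t$, so $C/\mathbf t=0$. Conversely, $t_j$ acts nilpotently on any $E\in D(B_n)$, so $E/t_j=0$ implies $E=0$. Apply this $r$ times to $(C\otimes^L_BB_n)/\mathbf t=0$. ∎

## 3. A coherence criterion

Fix $t\in I$. Call $V\in D_{\rm qc}(X)$ *$t$-local* if $t$ acts invertibly on it. Call $K\in D(X)$ *$t$-complete* if $\operatorname{Hom}(V,K)=0$ for all $t$-local $V$. The class of $t$-complete objects is stable under shifts, cones, homotopy limits and $\rho$. It contains every object killed by a power of $t$.

**Lemma 3.** *Every coherent sheaf $F$ is $t$-complete.*

*Proof.* Put $W=\rho\operatorname{holim}(\cdots\xrightarrow{t}F\xrightarrow{t}F)$. A map from a $t$-local object to $F$ lifts compatibly through the tower, so it factors through $W$. It suffices to show that $W=0$.

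Let $G$ be a coherent sheaf. By (c), the module $\operatorname{Ext}^i(G,F)$ is $t$-adically complete and separated. Hence $(e_n)\mapsto(e_n-te_{n+1})$ is bijective on $\prod_n\operatorname{Ext}^i(G,F)$, and so $\operatorname{Hom}(G,W[i])=0$ for all $i$. Since $W$ is bounded below, if it were nonzero its lowest nonzero cohomology sheaf would have no nonzero coherent subsheaf. This contradicts (a). ∎

**Lemma 4.** *Let $N$ be a quasi-coherent sheaf such that $tN=N$ and $\ker(t\mid N)$ is coherent. If every map from a $t$-local sheaf to $N$ is zero, then $N=0$.*

*Proof.* Put $N_n=\ker(t^n\mid N)$. Since $tN=N$, the map $t\colon N_{n+1}\to N_n$ is surjective with kernel $N_1=t^nN_{n+1}$. So the $N_n$ are coherent and form a compatible system as in (d). We obtain a coherent sheaf $T$ and surjections $u_n\colon T\to N_n$ with $tu_{n+1}=u_n$. These define a map

$$T[1/t]=\operatorname{colim}(T\xrightarrow{t}T\xrightarrow{t}\cdots)\longrightarrow N$$

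whose image contains $N_1$. This map is zero by hypothesis, so $N_1=0$. Then $N$ is itself $t$-local, and its identity map is zero. ∎

**Proposition 5.** *If $P\in D^+_{\rm qc}(X)$ is $t$-complete and $P/t$ is coherent, then $P$ is coherent.*

*Proof.* Shift so that $P\in D^{\ge0}$, and put $M=\mathcal H^0(P)$. By (1), $M/tM$ is coherent. By (a), there is a coherent subsheaf $G\subset M$ with $M=G+tM$.

Let $P'$ be the cone of $G\to M\to P$. It lies in $D^{\ge0}$, it is $t$-complete by Lemma 3, and $P'/t$ is coherent. The sheaf $N=\mathcal H^0(P')=M/G$ satisfies $tN=N$, and $\ker(t\mid N)=\mathcal H^{-1}(P'/t)$ is coherent. For a $t$-local sheaf $V$ we have $\operatorname{Hom}(V,N)=\operatorname{Hom}(V,P')=0$. Lemma 4 gives $N=0$.

Thus $\mathcal H^0(P)=G$ is coherent, and $P'\cong\tau_{\ge1}P$ satisfies the hypotheses again. Repeating the argument treats every cohomology sheaf in turn. ∎

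**Corollary 6.** *Let $K\in D^+(X)$ be $t_j$-complete for all $j$, with $K/\mathbf t\in D^-_{\rm coh}(X)$. Then $P=\rho K$ lies in $D^-_{\rm coh}(X)$, and the counit $P\to K$ induces $P/\mathbf t\cong K/\mathbf t$.*

*Proof.* The cone $C$ of the counit receives no nonzero map from $D_{\rm qc}(X)$, so neither does $C/\mathbf t$. But $C/\mathbf t$ lies in $D_{\rm qc}(X)$. Hence it is zero, and $P/\mathbf t\cong K/\mathbf t$ is coherent.

Each $P/t_1/\cdots/t_{j-1}$ is bounded below and $t_j$-complete. Applying Proposition 5 for $j=r,\dots,1$ shows that $P$ is coherent. It is bounded above by Lemma 2(i). ∎

## 4. Proof of Theorem 1

Write $P_n$ also for $Rj_{n*}P_n$, and put

$$K=\operatorname{holim}P_n,\qquad P=\rho K.$$

Each $P_n$ is killed by $I^{n+1}$, so $K$ is $t_j$-complete for all $j$.

**Step 1: $K/\mathbf t\in D^-_{\rm coh}(X)$.** On a chart $U=\operatorname{Spec}B$ we have $K(U)=\operatorname{holim}P_n(U)$. By (e) and the flatness of $B\to\widehat B$, the projections induce isomorphisms

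$$K(U)\otimes^L_BB_n\xrightarrow{\ \sim\ }P_n(U).\tag{2}$$

Also by (e), the modules $H^i(K(U)/\mathbf t)$ vanish for large $i$ and are finite over $\widehat B$. They are killed by $I$, so they are finite over $B$.

Let $U'=\operatorname{Spec}B'\to U$ be a smooth map of charts. By (2), the map $K(U)\otimes_BB'\to K(U')$ becomes an isomorphism after applying $-\otimes^L_{B'}B'_0$. By Lemma 2(ii), it also becomes one after applying $-/\mathbf t$. Thus the modules $H^i(K(U)/\mathbf t)$ form a coherent sheaf. This sheaf is zero for large $i$, because one chart covers $X$.

**Step 2: $K$ is bounded below.** Since $X$ is quasi-compact, there is an $a$ such that $P_0(U)\otimes^L_{A_0}H\in D^{\ge a}$ for all charts $U$ and all $A_0$-modules $H$. Flatness of $X$ gives $P_n(U)\otimes^L_{A_n}A_0\cong P_0(U)$. Filtering $A_n$ by powers of $I$ therefore exhibits $P_n(U)$ as an iterated extension of the complexes $P_0(U)\otimes^L_{A_0}I^k/I^{k+1}$, for $0\le k\le n$. So every $P_n$ lies in $D^{\ge a}$, and hence so does $K$.

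**Step 3: $P$ is an algebraization.** By Corollary 6, $P\in D^-_{\rm coh}(X)$ and $P/\mathbf t\cong K/\mathbf t$. The maps $P\to K\to P_n$ give compatible maps $Lj_n^*P\to P_n$ by adjunction. On a chart these are the composites

$$P(U)\otimes^L_BB_n\to K(U)\otimes^L_BB_n\to P_n(U).$$

The first arrow is an isomorphism by Lemma 2(ii), and the second by (2).

**Step 4: $P$ is relatively perfect.** Let $M$ be a finite $A$-module. The complex $E=P\otimes^L_AM$ is coherent, and $E/\mathbf t=P\otimes^L_A(M/\mathbf t)$. Flatness of $X$ and Step 3 give $P(U)\otimes^L_AA_0\cong P_0(U)$. So on each chart, $E/\mathbf t$ is an iterated extension of the complexes

$$P_0(U)\otimes^L_{A_0}H^{-k}(M/\mathbf t)\,[k],\qquad 0\le k\le r.$$

Hence $E/\mathbf t\in D^{\ge a-r}$, and Lemma 2(i) gives $E\in D^{\ge a-r}$. This bound is independent of $M$, and it extends to all $A$-modules by filtered colimits. Since $P$ is bounded above, it has finite Tor dimension over $A$. ∎

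*Remark.* Step 4 needs properness, which enters through Lemma 2(i). For example, take $A=k[[t]][\epsilon]/(\epsilon^2)$, $I=(t)$ and $B=A[1/t]$. The module $B/\epsilon B$ has zero derived reduction modulo $I$ but infinite Tor dimension over $A$. So Step 4 also repairs the purely affine argument at the end of [Lim, §7], which treats a pseudo-coherent $B$-complex as pseudo-coherent over $A$.

## 5. Pseudo-coherent complexes, perfect complexes and formal GAGA

From now on $X$ need not be flat. For $t\in I$, let $\Gamma$ be the complex $\mathcal O_X\to\mathcal O_X[1/t]$ in degrees $0,1$. For $Q\in D_{\rm qc}(X)$, define the derived completion

$$\Lambda Q=\rho\,R\mathcal Hom(\Gamma,Q).$$

It is $t$-complete, since $\Gamma\otimes V=0$ for $t$-local $V$. The natural map $Q\to\Lambda Q$ has $t$-local fibre $\rho R\mathcal Hom(\mathcal O_X[1/t],Q)$, so $Q/t\cong(\Lambda Q)/t$. The functor $\Lambda$ preserves $D^+$.

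**Proposition 7.** *Proposition 5 and Corollary 6 hold without the assumption of boundedness below.*

*Proof.* It suffices to extend Proposition 5, which we do by the usual truncation argument. Let $P\in D_{\rm qc}(X)$ be $t$-complete with $P/t$ coherent, and put $E_m=\Lambda\tau_{\ge-m}P$. By (1), $t$ has coherent kernel and cokernel on each $\mathcal H^i(P)$. By (1) again, $E_m/t\cong(\tau_{\ge-m}P)/t$ is coherent. So $E_m$ is coherent by Proposition 5.

The fibre $F$ of $E_{m+1}\to E_m$ is coherent, and $F/t\cong(\mathcal H^{-m-1}(P)[m+1])/t$ lies in $D^{<-m}$. By Lemma 2(i), so does $F$. Thus each tower $(\mathcal H^i(E_m))_m$ is eventually constant. Put $E=\operatorname{holim}E_m$. The Milnor sequence on charts gives $\mathcal H^i(E)\cong\mathcal H^i(E_m)$ for $m\gg0$. Hence $E$ is coherent, and it is $t$-complete.

The maps $P\to E_m$ lift to a map $P\to E$. For fixed $i$ and large $m$, both $\mathcal H^i(P/t)$ and $\mathcal H^i(E/t)$ map isomorphically to $\mathcal H^i(E_m/t)$. So the cone of $P\to E$ is $t$-local. It is also $t$-complete, hence zero. ∎

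Let $\widehat X$ be the lisse-étale site of $X$ with the sheaf of rings $\widehat{\mathcal O}=\lim\mathcal O_X/I^{n+1}\mathcal O_X$. Put $\iota^*=-\otimes_{\mathcal O_X}\widehat{\mathcal O}$.

**Theorem 8** ([Lim, Theorems 1.1–1.4]).

(i) *Every adic system has an algebraization.*

(ii) *If $P\in D^-_{\rm coh}(X)$ and $Lj_0^*P$ is perfect, then $P$ is perfect. In particular, an adic system of perfect complexes has a perfect algebraization.*

(iii) *The functor $\iota^*\colon D^-_{\rm coh}(X)\to D^-_{\rm coh}(\widehat X)$ is an equivalence, and it restricts to an equivalence on perfect complexes.*

*Proof.* (i) Use Steps 1 and 3 of Section 4. They do not use flatness of $X$, and Proposition 7 makes Step 2 unnecessary.

(ii) Let $Lj_0^*P$ have Tor amplitude in $[a,b]$. On a chart, $P$ is represented by a bounded above complex of finite free modules. By semicontinuity of matrix ranks, the points where the derived fibre of $P$ has nonzero $H^i$ form a closed subset of $|X|$. For $i\notin[a,b]$ this subset misses $X_0$, so it is empty. A pseudo-coherent complex whose derived fibres all have cohomology in degrees $[a,b]$ is perfect [St, Tag 068V].

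(iii) We use three local facts, none of which involves properness. The functor $\iota^*$ is exact and preserves coherence [GZ, Lemma 3.3]. Coherent $\widehat{\mathcal O}$-modules form a weak Serre subcategory [Co, Corollary 1.7]. Each such module $F$ is the limit of the coherent $\mathcal O_X$-modules $F_n=F/I^{n+1}F$ [Co, Theorem 2.3].

On a chart, the $F_n$ have no higher cohomology and their transition maps are surjective on sections. By the Milnor sequence, $F=\operatorname{holim}F_n$ and $F$ has no higher cohomology on charts. In particular, $F$ is $t_j$-complete.

Regard $K\in D^-_{\rm coh}(\widehat X)$ as an object of $D(X)$. The vanishing just proved gives $K=\operatorname{holim}\tau_{\ge-m}K$ [St, Tag 0D6P], so $K$ is $t_j$-complete. The cohomology sheaves of $K/\mathbf t$ are coherent over $\widehat{\mathcal O}$ and killed by $I$, so $K/\mathbf t\in D^-_{\rm coh}(X)$. By Proposition 7, $\rho K\in D^-_{\rm coh}(X)$ and $(\rho K)/\mathbf t\cong K/\mathbf t$. Thus $\rho$ is right adjoint to $\iota^*$ on the categories in question.

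For $P\in D^-_{\rm coh}(X)$ we also have $P/\mathbf t\cong(\iota^*P)/\mathbf t$, because $B/\mathbf t\to\widehat B/\mathbf t$ is a quasi-isomorphism on every chart. The factorizations

$$P\to\rho\iota^*P\to\iota^*P,\qquad \rho K\to\iota^*\rho K\to K$$

now show that the unit and counit become isomorphisms after applying $-/\mathbf t$. They are therefore isomorphisms, by Lemma 2(i) and its analogue on $\widehat X$. The analogue holds because $tF=F$ forces every $F_n$ to vanish.

Finally, $\iota^*$ preserves perfect complexes. If $\iota^*P$ is perfect, then so is its reduction $Lj_0^*P$, and $P$ is perfect by (ii). ∎

## 6. Doing without the existence theorem for sheaves

Input (d) was used only in Lemma 4. Here is a second proof of that lemma. It uses instead Chow's lemma: a proper stack over $A$ admits a proper surjection from a projective $A$-scheme [Ol1, Theorem 1.1]. From Section 5 it uses only the formal properties of $\Lambda$ listed before Proposition 7.

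**Claim.** *Let $Y\subset\mathbf P^d_A$ be a closed subscheme and $Q\in D_{\rm qc}(Y)$. If $Q/t\in D^-_{\rm coh}(Y)$, then $E=\Lambda Q$ lies in $D^-_{\rm coh}(Y)$.*

*Proof.* The complex $E$ receives no nonzero map from any shift of $\mathcal O_Y(k)[1/t]$. So $R\Gamma(Y,E(-k))$ is derived $t$-complete, and hence so is each of its cohomology modules $H^i$ [St, Tag 091N]. Serre's finiteness theorem, applied to $E/t\cong Q/t$, shows that $H^i/tH^i$ is finite, and zero for large $i$. By Nakayama's lemma for derived complete modules (*loc. cit.*), the same holds for $H^i$.

Beilinson's resolution of the diagonal [Be] builds the pushforward of $E$ to $\mathbf P^d_A$, by finitely many shifts and cones, from the complexes $R\Gamma(Y,E(-k))\otimes^L_A\Omega^k(k)$ with $0\le k\le d$. These all lie in $D^-_{\rm coh}$. ∎

*Second proof of Lemma 4.* Suppose $N\ne0$. Among the coherent ideals that kill some nonzero quasi-coherent subsheaf $N'=tN'$ of $N$, choose a maximal one. Replace $X$ by the closed substack it defines, and $N$ by $N'$. The hypotheses persist, and now no nonzero coherent ideal kills a nonzero $t$-divisible quasi-coherent subsheaf of $N$. In particular $X$ is reduced, since a nonzero ideal $J$ with $J^2=0$ would kill $JN\neq0$.

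Choose a proper surjection $f\colon Y\to X$ with $Y$ projective. Put

$$C=Rf_*\mathcal O_Y,\qquad C'=\tau_{\le0}R\mathcal Hom(C,\mathcal O_X),\qquad S=C'\otimes^LC.$$

All three lie in $D^-_{\rm coh}(X)$. Let $J$ be the image of the evaluation map $\mathcal H^0(S)\to\mathcal O_X$. At a generic point of a chart, $C$ is a nonzero finite complex of vector spaces in degrees $\ge0$, and $C'$ is its dual. Hence $J\ne0$.

The complex $N/t$ is a shift of the coherent sheaf $\ker(t\mid N)$, so the Claim applies to $Lf^*N$. Since $f$ is representable and proper, $Rf_*$ preserves $D^-_{\rm coh}$ and satisfies the projection formula [HR, §4]. Applying $C'\otimes^LRf_*(-)$ to $Lf^*N\to\Lambda Lf^*N$ therefore gives a triangle

$$V\to S\otimes^LN\to E$$

with $V$ $t$-local and $E$ coherent.

By hypothesis, the evaluation map $\mathcal H^0(S\otimes^LN)\to N$ kills the image of $\mathcal H^0(V)$. Its image is thus a subquotient of $\mathcal H^0(E)$, and so is coherent. This image contains $JN$. Hence $JN$ is coherent and $t$-divisible, so it is zero by Lemma 2(i). This contradicts $J\neq0$. ∎

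## References

- **[AHL]** J. Alper, J. Hall, D. B. Lim, *Coherently complete algebraic stacks in positive characteristic*, arXiv:2309.01388.
- **[Be]** A. Beilinson, *Coherent sheaves on $\mathbf P^n$ and problems of linear algebra*, Funct. Anal. Appl. 12 (1978).
- **[Co]** B. Conrad, *Formal GAGA on Artin stacks*, preprint.
- **[GZ]** A. Geraschenko, D. Zureick-Brown, *Formal GAGA for good moduli spaces*, Algebr. Geom. 2 (2015).
- **[Ha]** J. Hall, *GAGA theorems*, arXiv:1804.01976.
- **[HP]** D. Halpern-Leistner, A. Preygel, *Mapping stacks and categorical notions of properness*, Compositio Math. 159 (2023), 530–589.
- **[HR]** J. Hall, D. Rydh, *Perfect complexes on algebraic stacks*, Compositio Math. 153 (2017).
- **[Lie]** M. Lieblich, *Moduli of complexes on a proper morphism*, J. Algebraic Geom. 15 (2006).
- **[Lim]** D. B. Lim, *Grothendieck's existence theorem for relatively perfect complexes on algebraic stacks*, arXiv:1907.05025.
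- **[LM]** G. Laumon, L. Moret-Bailly, *Champs algébriques*, Springer, 2000.
- **[Ol1]** M. Olsson, *On proper coverings of Artin stacks*, Adv. Math. 198 (2005).
- **[Ol2]** M. Olsson, *Sheaves on Artin stacks*, J. Reine Angew. Math. 603 (2007).
- **[St]** The Stacks Project Authors, *The Stacks Project*.
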